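# Separation by bounded plurisubharmonic functions, without continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poletsky and Shcherbina characterized the complex manifolds whose points are separated by bounded *continuous* plurisubharmonic functions, and decomposed the obstruction, the core, into pseudoconcave Liouville sets. We remove continuity from both results. One version holds at every point and contains their theorems as a special case. A second version concerns ordinary separation by arbitrary bounded plurisubharmonic functions. It holds outside a pluripolar set, which cannot be omitted. We also construct a pseudoconvex domain in $\mathbb C^2$ that carries a bounded strictly plurisubharmonic function, although all its bounded continuous plurisubharmonic functions are constant. This answers a question of Poletsky.

## 1. Introduction

Throughout, $M$ is a connected second countable complex manifold of dimension $n$ with a Hermitian form $\omega$. We write psh for plurisubharmonic, and "pluripolar" means locally pluripolar. Let $\mathcal B=\mathcal B(M)$ be the cone of all bounded psh functions. Since $u$ can be replaced by $e^u$, statements about separation or constancy apply equally to psh functions that are only bounded above.

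A closed set $E$ is *1-pseudoconcave* (in the sense of Rothstein) if no smooth strictly psh function defined near a point $p\in E$ has a local maximum on $E$ at $p$. A function $g$ has a *strict logarithmic pole* at $p$ if $g-\log|z|$ is bounded near $p$, in coordinates centred at $p$. The manifold is *pluri-Greenian* if every point is a strict logarithmic pole of some negative psh function.

### Known results

The *core* $\mathbf c(M)$ is the set of points near which no bounded continuous psh function on $M$ is smooth and strictly psh. Cores were introduced by Harz, Shcherbina and Tomassini [HST]. Poletsky and Shcherbina [PS] proved the following.

**I.** Bounded continuous psh functions separate points if and only if $\mathbf c(M)=\emptyset$, if and only if every point is a strict logarithmic pole of a negative continuous psh function.

**II.** The core is a disjoint union of 1-pseudoconcave sets on each of which every bounded continuous psh function is constant.

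Słodkowski [S] proved II for smooth functions and for other admissible classes of continuous functions; see also [BM].

Less is known without continuity. The example in [PS, §5] shows that II fails if constancy is required of all of $\mathcal B$. Harz [H] showed that the cores defined by bounded, continuous and $C^1$ functions can differ. His domains contain complex lines, so all three cores are nonempty there. Aytuna [A] related strict logarithmic poles to negative psh functions with a relatively compact sublevel set. Poletsky [P, §3.3] observed that a negative continuous psh function cannot have a strict logarithmic pole at a point of the core, and left open what happens if continuity is removed.

### New results

For any subset $Z\subset M$, let $\mathcal B_Z$ consist of the functions in $\mathcal B$ that are continuous at each point of $Z$. Thus $\mathcal B_\emptyset=\mathcal B$, and $\mathcal B_M$ is the class used in [PS]. Let $\mathbf c_Z$ be the set of points near which no member of $\mathcal B_Z$ is strictly psh.

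Write $u_*$ for the lower semicontinuous regularization of $u$. We say that $u$ *stably separates* $p$ and $q$ if the intervals $[u_*(p),u(p)]$ and $[u_*(q),u(q)]$ are disjoint. If $u$ is continuous at these two points, this just means $u(p)\ne u(q)$.

**Theorem A.** *Let $Z\subset M$ be arbitrary.*

*(a) For $p\in M$ the following are equivalent.*

1. *Every $q\neq p$ is stably separated from $p$ by some member of $\mathcal B_Z$.*
2. *$p\notin\mathbf c_Z$.*
3. *There is a negative psh function $g$ on $M$ with a strict logarithmic pole at $p$ and with $e^g\in\mathcal B_Z$.*
4. *Some member of $\mathcal B_Z$ is smooth and strictly psh near $p$.*

*These conditions hold at every point if and only if some member of $\mathcal B_Z$ is strictly psh on all of $M$.*

*(b) The set $\mathbf c_Z$ is a union of closed 1-pseudoconcave sets $E$ such that*
$$\sup_E u_*\le\inf_E u\qquad\text{for all }u\in\mathcal B_Z.$$
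*In particular, $u$ takes a single value at all of its continuity points lying in $E$. When $Z=M$, these sets are pairwise disjoint.*

The case $Z=M$ is exactly I and II. The case $Z=\emptyset$ says that $M$ is pluri-Greenian if and only if $\mathcal B$ stably separates points. The new content is $(1)\Rightarrow(2)$ and (b). The other implications are standard gluing arguments, as in [PS, A].

Ordinary separation, and constancy of *all* bounded psh functions, are governed by a smaller core. Recall that the plurifine topology is the coarsest one making all local psh functions continuous. Call $u$ *finely strictly psh at $p$* if $dd^cu\ge\varepsilon\mathbf 1_V\,\omega$ for some $\varepsilon>0$ and some Borel plurifine neighbourhood $V$ of $p$. The *fine core* $\mathbf c_{\rm f}$ is the set of points at which no member of $\mathcal B$ is finely strictly psh. Put
$$[p]=\{q\in M: u(q)=u(p)\text{ for all }u\in\mathcal B\}.$$

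These classes need not be closed [PS, §5]. We call an arbitrary set $E$ a *local maximum set* if
$$\sup_{E\cap D}v\le\sup_{E\cap\partial D}v\qquad(\sup\emptyset=-\infty)$$
for every open $D$ relatively compact in a coordinate chart and every psh function $v$ near $\overline D$. Taking $v=0$ shows that $E$ meets every small sphere centred at one of its points. For continuous $v$ the inequality passes to $\overline E$. Taking $v=\rho-\varepsilon|z|^2$, with $\rho$ smooth and strictly psh, then shows that $\overline E$ is 1-pseudoconcave.

**Theorem B.**

*(a) If $p\notin\mathbf c_{\rm f}$, then $[p]=\{p\}$.*

*(b) Every pluripolar set is contained in a pluripolar set $P$ such that $[p]\setminus P$ is a local maximum set for each $p\in\mathbf c_{\rm f}\setminus P$. Thus $\mathbf c_{\rm f}\setminus P$ is a disjoint union of local maximum sets, on each of which every psh function on $M$ that is bounded above is constant.*

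*(c) A Borel set $F$ satisfies $\int_F(dd^cu)^n=0$ for all $u\in\mathcal B$ if and only if $F\setminus\mathbf c_{\rm f}$ is pluripolar.*

*(d) The following are equivalent.*

1. *$\mathcal B$ separates the points of the complement of some pluripolar set.*
2. *$\mathbf c_{\rm f}$ is pluripolar.*
3. *Some $u\in\mathcal B$ is finely strictly psh at every point outside a pluripolar set.*
4. *Every non-pluripolar Borel set is charged by $(dd^cu)^n$ for some $u\in\mathcal B$.*

The next theorem shows that these results apply on manifolds where continuous functions give no information, and that their qualifications are necessary.

**Theorem C.**

*(a) There is a pseudoconvex domain $\Omega\subset\mathbb C^2$ that has a bounded strictly psh function, and on which every continuous psh function bounded above is constant. Thus $\Omega$ is pluri-Greenian although $\mathbf c(\Omega)=\Omega$.*

*(b) There is a pseudoconvex domain in $\mathbb C^2$ on which $\mathcal B$ separates all points and whose fine core is a single point. Hence neither "stably" in Theorem A nor the pluripolar set in Theorem B(b) can be omitted.*

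Part (a) answers Poletsky's question.

Finally we give an application. Gallagher, Harz and Herbort [GHH] obtained infinite-dimensionality of the Bergman space of a pseudoconvex domain from a psh function that is bounded above and strictly psh on an open set. Nonzero Monge–Ampère mass is enough.

**Theorem D.** *If a pseudoconvex domain $\Omega\subset\mathbb C^n$ has a bounded psh function $u$ with $(dd^cu)^n\neq0$, then its Bergman space is infinite-dimensional.*

So a pseudoconvex domain with finite-dimensional Bergman space, such as those constructed by Yuan [Y], equals its fine core. Up to a pluripolar set, it is partitioned into the sets of Theorem B(b).

## 2. Tools

We use the following standard facts; see [BT1, BT2, GZ, K]. Coordinate balls are always relatively compact in their charts.

**(F1)** Let $u$ be psh on $M$, let $D\Subset M$ be open, and let $v$ be psh near $\overline D$ with $v\le u$ on $\partial D$. Then the function equal to $\max(u,v)$ on $D$ and to $u$ elsewhere is psh.

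**(F2)** If $\rho$ is smooth and psh, and $u$ and $v-\rho$ are psh, then
$$dd^c\max(u,v)\ge\mathbf 1_{\{v>u\}}dd^c\rho,\qquad dd^ce^v\ge e^v\,dd^c\rho.$$
This follows by regularizing $u$ and $v-\rho$ and applying Fatou's lemma.

**(F3)** For locally bounded psh $u,v$, the measure $(dd^cv)^n$ does not charge pluripolar sets, and
$$(dd^c(u+v))^n\ge(dd^cv)^n,\qquad (dd^c\max(u,v))^n\ge\mathbf 1_{\{v\ge u\}}(dd^cv)^n.$$
Every non-pluripolar Borel subset of a ball is charged by $(dd^cv)^n$ for some psh $v$ on that ball with $-1\le v\le0$.

**(F4)** For $u\in\mathcal B$ and a coordinate ball $B$, there is $\hat u\in\mathcal B$ with $\hat u\ge u$, with $\hat u=u$ off $\overline B$, and with $(dd^c\hat u)^n=0$ on $B$.

**(F5)** Let $h$ be psh on an open set $W$ relatively compact in the unit ball $\mathbb B\subset\mathbb C^n$, and let $\delta>0$. There are an open set $G\subset W$ and a psh function $w\le0$ on $\mathbb B$ such that $h|_{W\setminus G}$ is continuous, $w=-1$ on $G$, and $\|w\|_{L^1}<\delta$. This is quasicontinuity: $w$ is the relative extremal function of $G$, whose $L^1$ norm tends to zero with the capacity of $G$.

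**(F6)** The sets $\{x\in B:\phi(x)>0\}$ form a base of plurifine neighbourhoods of $p$. Here $B$ is a small coordinate ball centred at $p$, and $\phi$ is bounded and psh on $B$ with $\phi(p)>0$. These sets have positive volume. Any union of plurifinely open sets is a countable subunion together with a pluripolar set.

Put $\mathcal D_Z=\mathcal B_Z-\mathcal B_Z$ and $\mathcal D=\mathcal B-\mathcal B$. The proofs rest on the fact that these differences can be cut off and glued.

**Lemma 1.** *If $u_1,\dots,u_m\in\mathcal B_Z$ and $\theta\in C^\infty(\mathbb R^m)$, then $\theta(u_1,\dots,u_m)\in\mathcal D_Z$.*

*Proof.* Let $\Psi(t)=A|t|^2+A'\sum t_k$. Choose $A$, and then $A'$, large. Then $\Psi$ and $\Psi+\theta$ are convex and increasing in each variable on a cube containing the range of $(u_1,\dots,u_m)$. Their compositions with this map lie in $\mathcal B_Z$. ∎

**Lemma 2.** *Let $f=a-b$ with $a,b\in\mathcal B$. Let $D\Subset M$ be open, and let $v$ be psh near $\overline D$ with $v\le f$ on $\partial D$. Define $f^v=\max(f,v)$ on $D$ and $f^v=f$ elsewhere. Then $b+f^v\in\mathcal B$. If $a,b\in\mathcal B_Z$ and $v$ is continuous, then $b+f^v\in\mathcal B_Z$.*

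*Proof.* Apply (F1) to $a$ and $b+v$. Continuity needs checking only at points of $Z\cap\partial D$. There it follows from $f\le f^v\le\max(f,v)$, since both bounds are continuous and equal at such a point. ∎

## 3. Proof of Theorem A

Consider the compact product space and the evaluation map
$$\Lambda=\prod_{u\in\mathcal B_Z}[\inf u,\sup u],\qquad \iota:M\to\Lambda,\quad\iota(x)=(u(x))_u.$$
For $\ell=(\ell_u)\in\Lambda$, let $E_\ell$ be the set of $x$ such that $(x,\ell)$ lies in the closure of the graph of $\iota$. Equivalently, there is a net $x_\nu\to x$ with $\iota(x_\nu)\to\ell$. Each $E_\ell$ is closed, and
$$u_*(x)\le\ell_u\le u(x)\qquad(x\in E_\ell,\ u\in\mathcal B_Z).\tag{3.1}$$

**Lemma 3.** *Let $K\subset M$ and $L\subset\Lambda$ be compact, with $E_\ell\cap K=\emptyset$ for all $\ell\in L$. Then there are an open set $O\supset L$ and $f\in\mathcal D_Z$ such that $f\ge0$, $f=1$ on $K$, and $f=0$ on $\iota^{-1}(O)$.*

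*Proof.* If $x_\nu\in K$ and $\iota(x_\nu)\to\ell$, then a subnet of $(x_\nu)$ converges to a point of $K\cap E_\ell$. Hence $\overline{\iota(K)}$ and $L$ are disjoint. By compactness of their product, they have disjoint images under the projection to finitely many coordinates $u_1,\dots,u_m$. Choose a smooth $\theta\ge0$ equal to $1$ on the first image and to $0$ near the second. By Lemma 1, $f=\theta(u_1,\dots,u_m)$ works. ∎

**Proof of (a).** We add a fifth condition:

5. Every $E_\ell$ containing $p$ equals $\{p\}$.

Let $B=\{|z|<1\}$ denote a small coordinate ball centred at $p$.

$(1)\Rightarrow(5)$ follows from (3.1).

$(5)\Rightarrow(2)$. Apply Lemma 3 to $K=\partial B$ and the compact set $L=\{\ell:p\in E_\ell\}$, obtaining $f=a-b$ with $a,b\in\mathcal B_Z$. The function $f$ vanishes near $p$. Otherwise there would be a net $x_\nu\to p$ with $\iota(x_\nu)\notin O$, and a cluster point of $\iota(x_\nu)$ would lie in $L\setminus O$. Take $v=(1+|z|^2)/2$ and $D=B$ in Lemma 2. Then $b+f^v\in\mathcal B_Z$ equals the strictly psh function $b+v$ near $p$.

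$(2)\Rightarrow(3)$. Let $u\in\mathcal B_Z$ be strictly psh on $B$. Let $\chi\in C_c^\infty(B)$ equal $1$ near $p$. Take $g=Au+\chi\log|z|-A'$, with $A$ and then $A'$ large.

$(3)\Rightarrow(1),(4)$. Choose $B$ so that $g>c$ near $\partial B$ for some constant $c$. Put
$$u=\max(g,c-2+|z|^2)\ \text{ on }B,\qquad u=\max(g,c-1)\ \text{ off }B.$$
Both expressions equal $g$ near $\partial B$, so $u\in\mathcal B_Z$. We have $u=c-2+|z|^2$ near $p$, and $u_*(q)>c-2=u(p)$ for every $q\ne p$.

$(4)\Rightarrow(2)$ is trivial.

If (2) holds everywhere, a uniformly convergent positive combination of countably many such functions is strictly psh on $M$. The converse is clear.

**Proof of (b).** By $(2)\Leftrightarrow(5)$, the set $\mathbf c_Z$ is the union of those $E_\ell$ that have more than one point. The stated inequality follows from (3.1). If $Z=M$, then $\iota$ is continuous, so the sets $E_\ell=\iota^{-1}(\ell)$ are disjoint.

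It remains to prove pseudoconcavity. Suppose that a smooth strictly psh function $\rho$ has a local maximum on $E_\ell$ at $p$. We show that $E_\ell=\{p\}$.

We may assume $\rho(p)=0$ and $\rho\le0$ on $E_\ell\cap\overline B$. For small $\varepsilon>0$, the function
$$v=\rho+\varepsilon(1-2|z|^2)$$
is psh near $\overline B$. The compact set $K=\partial B\cap\{v\ge0\}$ misses $E_\ell$. Apply Lemma 3 with $L=\{\ell\}$, and multiply $f$ by a positive constant so that $v\le f$ on $\partial B$. Lemma 2 gives $f^v=u_1-u_2$ with $u_1,u_2\in\mathcal B_Z$.

Let $q\in E_\ell$, and take a net $x_\nu\to q$ with $\iota(x_\nu)\to\ell$. Then
$$f^v(x_\nu)\to\lambda:=\ell_{u_1}-\ell_{u_2},$$
a number independent of $q$. Eventually $f(x_\nu)=0$. From then on, $f^v(x_\nu)$ equals $\max(v(x_\nu),0)$ if $x_\nu\in B$, and equals $0$ otherwise.

Taking $q=p$ gives $\lambda=\varepsilon$. Therefore every $q\in E_\ell$ lies in $\overline B$ and satisfies $v(q)=\varepsilon$. Since $\rho(q)\le0$, this forces $q=p$. ∎

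## 4. Proof of Theorem B

**Lemma 4.** *If $p\notin\mathbf c_{\rm f}$, then every neighbourhood of $p$ contains the compact support of some $f\in\mathcal D$ with $f\ge0$ and $f(p)>0$.*

*Proof.* By (F6) there are an arbitrarily small coordinate ball $B=\{|z|<1\}$ centred at $p$, a bounded psh function $\phi$ on $B$ with $\phi(p)>0$, and $u\in\mathcal B$ such that
$$dd^cu\ge\mathbf 1_{\{\phi>0\}}dd^c|z|^2\quad\text{on }B.$$
Take $A>\sup\phi$. The function $f=\max(\phi-A|z|^2,0)$ has compact support in $B$, and we extend it by zero. The sets $\{\phi>0\}$ and $\{A|z|^2>\phi\}$ cover $B$. So (F2) gives
$$dd^c\big(Au+\max(\phi,A|z|^2)\big)\ge A\,dd^c|z|^2.$$
Subtracting $A|z|^2$ shows that $Au+f$ is psh on $B$, hence on $M$. Thus $f\in\mathcal D$. ∎

This proves **part (a)**, because members of $\mathcal D$ are constant on each class $[p]$.

For part (b), we first reduce to countably many functions. We then use quasicontinuity to make them continuous where they are needed. The next lemma is a variant of [PS, Proposition 4.1(3)].

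**Lemma 5.** *There are psh functions $h_k:M\to[-1,0]$, $k\ge1$, such that $q\in[p]$ if and only if $h_k(q)=h_k(p)$ for all $k$.*

*Proof.* Let $(O_k)$ be a countable base of open sets, and put
$$h_k=\sup\{u\text{ psh on }M: u\le0,\ u\le-1\text{ on }O_k\}.$$
Since $O_k$ is open, the upper regularization of $h_k$ is itself a competitor. Thus $h_k$ is psh, $-1\le h_k\le0$, and $h_k=-1$ on $O_k$.

Suppose $u\in\mathcal B$ separates $p$ and $q$. We may assume that $u<0$ and $u(p)<t<u(q)$. Choose $O_k\ni p$ on which $u<t$. Then $u/|t|\le h_k$, so $h_k(q)>-1=h_k(p)$. ∎

Let $(W_i)$ enumerate the finite unions of the sets $O_k$ that are relatively compact in some chart. Every compact subset of a chart lies in some $W_i$. Identify each $W_i$ with an open set relatively compact in $\mathbb B$.

**Lemma 6.** *Every pluripolar set $P'$ lies in a pluripolar set $P$ with the following property. For each $i$ and each $p\in W_i\setminus P$, there is a psh function $\psi\le0$ on $W_i$ such that:*

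- *$\psi(p)>-\infty$, and $\psi=-\infty$ on $P\cap W_i$;*
- *the restriction of every $h_k$ to every set $\{\psi\ge-N\}$ is continuous.*

*Proof.* Put $h=\sum2^{-k}h_k$. If the restriction of $h$ to a set is continuous, then so is that of each $h_k$, because both $h_k$ and $h-2^{-k}h_k$ are upper semicontinuous.

Apply (F5) to $h$ on $W_i$ with $\delta=2^{-j}$, obtaining $G_j$ and $w_j$. The function $\psi_{i,0}=\sum_j jw_j$ is psh on $\mathbb B$ and is at most $-j$ on $G_j$. Hence the restriction of $h$ to $W_i\cap\{\psi_{i,0}\ge-N\}$ is continuous for every $N$. Set
$$P_0=P'\cup\bigcup_i\{x\in W_i:\psi_{i,0}(x)=-\infty\}.$$

Suppose the pluripolar set $P_{m-1}$ has been defined. Josefson's theorem gives psh functions $\psi_{i,m}\le0$ on $\mathbb B$, not identically $-\infty$, that equal $-\infty$ on $P_{m-1}\cap W_i$. Put
$$P_m=\bigcup_i\{x\in W_i:\psi_{i,m}(x)=-\infty\},\qquad P=\bigcup_{m\ge0}P_m.$$

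If $p\in W_i\setminus P$, then every $\psi_{i,m}(p)$ is finite. Take $\psi=\psi_{i,0}+\sum_{m\ge1}\varepsilon_m\psi_{i,m}$, with $\varepsilon_m>0$ so small that $\psi(p)>-\infty$. This function equals $-\infty$ on $P\cap W_i$ and satisfies $\psi\le\psi_{i,0}$, as required. ∎

**Proof of (b).** Take $P$ from Lemma 6. By (a), the fine core is a union of classes. Let $E=[p_0]\setminus P$ with $p_0\in\mathbf c_{\rm f}$, and suppose $E$ is not a local maximum set. Then there are an open set $D\Subset W_i$, a point $p\in E\cap D$, and a psh function $v$ near $\overline D$ with
$$v(p)>0>\sup_{E\cap\partial D}v.$$

Take $\psi$ from Lemma 6 for this $p$. Put
$$w=v+\varepsilon(\psi+|z|^2-1),$$
with $\varepsilon>0$ so small that $w(p)>0$. We have $w\le v$, and $w=-\infty$ on $P$. So the compact set $K=\partial D\cap\{w\ge0\}$ misses the whole class $[p]$.

Since $v$ is bounded above on $K$, the function $\psi$ is bounded below there. Therefore every $h_k|_K$ is continuous. By Lemma 5 and compactness, there are $m$ and $A>0$ such that
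$$f=A\sum_{k\le m}\big(h_k-h_k(p)\big)^2$$
satisfies $f\ge w$ on $K$, and hence on all of $\partial D$.

By Lemma 1, $f=a-b$ with $a,b\in\mathcal B$. By Lemma 2, $u=b+f^w$ belongs to $\mathcal B$. On $D$ we have $u=\max(a,b+w)$, so (F2) gives
$$dd^cu\ge\varepsilon\mathbf 1_V\,dd^c|z|^2,\qquad V=\{x\in D:b(x)+w(x)>a(x)\}.$$
The set $V$ is Borel and plurifinely open. It contains $p$, since $w(p)>0=f(p)$. This contradicts $p\in\mathbf c_{\rm f}$. ∎

**Proof of (c).** Let $u\in\mathcal B$, let $B\Subset B'$ be coordinate balls, and take $\hat u$ from (F4) for $B$. If $p\in(B\cap\mathbf c_{\rm f})\setminus P$, then by (b) the class $[p]$ contains a point $q\in\partial B'$. Hence
$$\hat u(p)=\hat u(q)=u(q)=u(p).$$
Since $\hat u=\max(\hat u,u)$, (F3) gives
$$\mathbf 1_{\{u=\hat u\}}(dd^cu)^n\le(dd^c\hat u)^n=0\quad\text{on }B.$$
Covering $M$ by countably many such balls shows that $\mathbf c_{\rm f}$ is a null set for $(dd^cu)^n$. This proves the "if" part.

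Conversely, suppose $F\setminus\mathbf c_{\rm f}$ is not pluripolar. By Lemma 4 and (F6), there is $f=a-b\in\mathcal D$, supported in a coordinate ball $B$, such that $F'=F\cap\{f>1\}$ is not pluripolar. By (F3), choose a psh function $v$ on a slightly larger ball with $-1\le v\le0$ and $\int_{F'}(dd^cv)^n>0$.

Let $u=\max(b,a+v)$ on $B$ and $u=b$ elsewhere. Since $a=b$ on $\partial B$, (F1) gives $u\in\mathcal B$. On $F'$ we have $a+v>b$, so by (F3)
$$\int_F(dd^cu)^n\ge\int_{F'}(dd^c(a+v))^n\ge\int_{F'}(dd^cv)^n>0.\qquad∎$$

**Proof of (d).** Part (a) gives $(2)\Rightarrow(1)$. For the converse, choose $P$ in (b) to contain the exceptional set of (1). A local maximum set cannot be a single point, so $\mathbf c_{\rm f}\subset P$.

By (F6) there are countably many Borel plurifinely open sets $V_j$ and functions $u_j\in\mathcal B$, with $dd^cu_j\ge\mathbf 1_{V_j}\omega$, such that $F=M\setminus\bigcup V_j$ is the union of $\mathbf c_{\rm f}$ and a pluripolar set. A uniformly convergent positive combination of the $u_j$ is finely strictly psh off $F$. This gives $(2)\Rightarrow(3)$, and the converse is trivial.

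Finally, (c) gives $(2)\Rightarrow(4)$. Applied to this set $F$, it also gives $(4)\Rightarrow(2)$. ∎

## 5. Proof of Theorem C

### Part (a)

As in [PS, §5] and [H], we use thin families of curves that constrain continuous functions more than discontinuous ones. Here the curves must be hyperbolic, so we use three cyclically arranged families of punctured discs.

**The domain.** Let $X=\{z\in\mathbb C^3:z_1z_2z_3=1\}$, with indices read modulo $3$. The coordinates $(z_1,z_2)$ identify $X$ with $(\mathbb C^*)^2\subset\mathbb C^2$. Let $T\subset X$ be the torus $|z_1|=|z_2|=|z_3|=1$.

Enumerate $Q=\{\alpha\in\mathbb Q+i\mathbb Q:|\alpha|>1\}$ as $\alpha_1,\alpha_2,\dots$, and put
$$\sigma(\zeta)=\sum_{j\ge1}2^{-j}\log|1-\zeta/\alpha_j|.$$
This function is subharmonic on $\mathbb C$ and equals $-\infty$ on $Q$. It satisfies $\sigma\le\log(1+|\zeta|)$ everywhere, and $\sigma\ge\log(1-|\zeta|)$ for $|\zeta|<1$.

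For each $c\in\mathbb C$, the function $\sigma$ is bounded below on the circle $|\zeta-c|=r$ for almost every $r\in(0,1)$. Indeed, on that circle
$$\log|1-\zeta/\alpha_j|\ge\log\frac{\big|r-|\alpha_j-c|\big|}{|\alpha_j|}.$$
The negative part of the right side has integral over $0<r<1$ bounded independently of $j$, because the quotient is at least $1/2$ once $|\alpha_j|\ge2|c|+2$.

For $i=1,2,3$ and integers $N\ge1$, define on $X$
$$\rho_i=\log|z_{i+2}|+|z_{i+2}|^2+|z_{i+1}|^{-2},\qquad
\varphi_{i,N}=\exp\big(\rho_i+\sigma(z_i)+\sigma(z_{i+2}/N)\big).$$
Each $\rho_i$ is smooth and strictly psh, since $(1/z_{i+1},z_{i+2})$ are coordinates on $X$. Using $|z_iz_{i+2}|=|z_{i+1}|^{-1}$, we obtain
$$\varphi_{i,N}\le 2e^{2N^2}|z_{i+2}|(1+|z_i|)\le4Ne^{2N^2}
\quad\text{where }|z_{i+2}|\le N,\ |z_{i+1}|^{-1}\le N.\tag{5.1}$$

For $k=1,2,3$ and $\alpha\in Q$, consider the punctured disc
$$\Delta_{k,\alpha}=\{z\in X:z_k=\alpha,\ |z_{k+1}|\le1\},$$
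with boundary circle $\partial\Delta_{k,\alpha}$ given by $|z_{k+1}|=1$. The bound $\varphi_{i,N}\le4Ne^{2N^2}$ holds on every one of these discs:

- On $\Delta_{i,\alpha}$ the function $\varphi_{i,N}$ vanishes.
- On $\Delta_{i+1,\alpha}$, (5.1) applies.
- On $\Delta_{i+2,\alpha}$ with $|\alpha|\le N$, (5.1) applies, since $|z_{i+1}|^{-1}=|\alpha z_i|\le N$.
- On $\Delta_{i+2,\alpha}$ with $|\alpha|>N$, the function vanishes, since $\alpha/N\in Q$.

By (5.1), the series
$$\varphi=\sum_{i=1}^3\sum_{N\ge1}\frac{2^{-N}}{16Ne^{2N^2}}\,\varphi_{i,N}$$
converges locally uniformly to a nonnegative psh function on $X$. It is at most $3/4$ on $T$ and on every $\Delta_{k,\alpha}$. Hence
$$\Omega=\{\varphi<1\}$$
is a pseudoconvex open set containing $T$ and all the discs.

**Continuous functions are constant.** Let $v$ be a bounded continuous psh function on $\Omega$. We claim that $v\le\max_Tv$.

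Given $p\in\Omega$, the relation $|p_1p_2p_3|=1$ provides an index $i$ with $|p_i|\ge1\ge|p_{i+1}|$. As $\alpha\to p_i$ within $Q$, the point of $\Delta_{i,\alpha}$ with $z_{i+1}=p_{i+1}$ tends to $p$. Bounded subharmonic functions extend across a puncture. So the maximum principle and continuity at $p$ give
$$v(p)\le\limsup_{Q\ni\alpha\to p_i}\ \max_{\partial\Delta_{i,\alpha}}v.\tag{5.2}$$

If $|p_i|=1$, the circles $\partial\Delta_{i,\alpha}$ converge to a circle in $T$, and therefore $v(p)\le\max_Tv$. In general, every $q\in\partial\Delta_{i,\alpha}$ lies in $\Omega$ and satisfies $|q_{i+1}|=1\ge|q_{i+2}|$. The case just treated, with index $i+1$, gives $v(q)\le\max_Tv$. Now (5.2) proves the claim.

Apply the claim to the function equal to $0$ on the component containing $T$ and to $1$ on all other components. It shows that $\Omega$ is connected. The maximum principle then shows that every such $v$ is constant.

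**There is a bounded strictly psh function.** Fix $p\in\Omega$. In a neighbourhood of $p$ we have, for some $c>0$,
$$dd^c\varphi\ge c\,\varphi\,\omega,\qquad\varphi\ge c\big(e^{\sigma(z_1)}+e^{\sigma(z_2)}\big).$$
The first inequality follows from (F2). The second follows by keeping the terms $\varphi_{1,N}$ and $\varphi_{2,N}$ for one $N>\max_j|p_j|$.

Inside this neighbourhood choose a relatively compact bidisc
$$D=\{|z_1-p_1|<r_1,\ |z_2-p_2|<r_2\}\Subset\Omega$$
such that $\sigma$ is bounded below on both circles $|\zeta-p_j|=r_j$. Then $\varphi\ge2\delta$ on $\partial D$ for some $\delta\in(0,1)$.

Take a smooth strictly psh function $v$ near $\overline D$ with $\delta\le v\le2\delta$. Let $u=\max(\varphi,v)$ on $D$ and $u=\varphi$ on $\Omega\setminus D$. By (F1), $u\in\mathcal B(\Omega)$. By (F2), for some $c'>0$,
$$dd^c(u+\varphi)\ge c'\big(\mathbf 1_{\{\varphi<\delta\}}+\varphi\big)\omega\ge c'\delta\,\omega\quad\text{on }D.$$
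Thus $\mathbf c_\emptyset$ is empty. By Theorem A, $\Omega$ is pluri-Greenian and has a bounded strictly psh function. ∎

### Part (b)

We use a balanced domain of a classical type (compare the non-hyperbolic balanced domains in [JP]). On $\mathbb C^2$ put
$$\varphi(z)=\log(1+|z|^2)+\sum_{j\ge1}2^{-j}\max\big(\log|z_2-2^{-j}z_1|,\ \log|z|-4^j\big).$$
This psh function is finite at every $z\ne0$. Indeed, each term is finite, and $\log|z_2-2^{-j}z_1|$ either tends to $\log|z_2|>-\infty$ or equals $\log|z_1|-j\log2$.

The set $\Omega=\{\varphi<0\}$ is a balanced pseudoconvex domain. By (F2), $e^\varphi\in\mathcal B(\Omega)$ is finely strictly psh at every $z\neq0$. So $\mathbf c_{\rm f}\subset\{0\}$, and $\mathcal B$ separates all points by Theorem B(a).

On the line $z_2=2^{-j}z_1$ we have
$$\varphi\le\log(1+|z|^2)+\log(2|z|)-2^j.$$
So $\Omega$ contains a disc in this line, centred at $0$, of radius $R_j\to\infty$. For $u\in\mathcal B$, let $m_j(u,r)$ be the mean of $u$ over the circle of radius $r$ in that disc. Convexity in $\log r$ gives, for small $s<r$ and large $j$,
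$$u(0)\le m_j(u,r)\le\sup_{|z|\le s}u+(\sup u-\inf u)\frac{\log(r/s)}{\log(R_j/s)}.$$
Let $j\to\infty$ and then $s\to0$. By upper semicontinuity, $m_j(u,r)\to u(0)$.

The same limit holds for differences. Hence every $f\in\mathcal D$ supported in $\{|z|<r\}$ vanishes at $0$. Lemma 4 gives $0\in\mathbf c_{\rm f}\subset\mathbf c_\emptyset$. ∎

## 6. Proof of Theorem D

We use two $L^2$ results.

- **Extension from a point** [OT]. For a ball $B$ with centre $p$ and a bounded psh function $\Phi$ on $B$, there is a holomorphic $g$ on $B$ with $|g(p)|^2=e^{\Phi(p)}$ and $\int_B|g|^2e^{-\Phi}\le C_B$. The constant depends only on $B$.
- **Hörmander's estimate**, in the form given in [Bł]. Let $\Phi$ be psh on a pseudoconvex domain. Let $\beta$ be a $\bar\partial$-closed $(0,1)$-form in $L^2_{\rm loc}$ with $i\bar\beta\wedge\beta\le H\,i\partial\bar\partial\Phi$, where $H\ge0$ is Borel and locally bounded. Then $\bar\partial s=\beta$ has a solution with $\int|s|^2e^{-\Phi}\le\int He^{-\Phi}$.

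By Theorem B(c), the set $\Omega\setminus\mathbf c_{\rm f}$ is not pluripolar, so it is infinite. Fix $N$. Choose distinct points $p_1,\dots,p_N$ in this set, and disjoint balls $B_j\Subset\Omega$ centred at them. By Lemma 4 there are nonnegative $a,b\in\mathcal B$ such that $f=a-b$ has compact support in $\bigcup B_j$ and $f(p_j)=5$ for all $j$.

Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put $\|h\|_m^2=\int_\Omega|h|^2e^{-mb}$. Below, $C$ denotes constants independent of $m$.

For each $m\geq1$ and each $j$, choose $g_j$ holomorphic on $B_j$ with
$$|g_j(p_j)|^2=e^{ma(p_j)},\qquad\int_{B_j}|g_j|^2e^{-ma}\le C.\tag{6.1}$$
Let $G_j=\theta(f)g_j$ on $B_j$, and $G_j=0$ elsewhere. Bounded psh functions lie in $W^{1,2}_{\rm loc}$, and
$$i\partial f\wedge\bar\partial f\le2i\partial a\wedge\bar\partial a+2i\partial b\wedge\bar\partial b\le i\partial\bar\partial(a^2+b^2).$$
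Apply Hörmander's estimate to $\bar\partial G_j$, with $\Phi=mb+a^2+b^2$ and $H=\mathbf 1_{B_j}\theta'(f)^2|g_j|^2$. We obtain holomorphic functions $F_j$ on $\Omega$ with
$$\|F_j-G_j\|_m^2\le C\int_{B_j\cap\{f\le1\}}|g_j|^2e^{-ma}e^{mf}\le Ce^m.\tag{6.2}$$

We next bound $\|G_j\|_m$ from below. Write $p=p_j$. By upper semicontinuity and the submean inequality, the means of $|a-a(p)|$ and $|b-b(p)|$ over $B(p,r)$ tend to $0$ with $r$. So we can fix $r$, independently of $m$, such that:

- $a\le a(p)+1$ and $b\le b(p)+1$ on $B(p,2r)\subset B_j$;
- the set $S=B(p,r)\cap\{f\ge1\}$ has at least half the volume of $B(p,r)$.

The psh function $v=\frac1m\log|g_j|^2-a(p)$ vanishes at $p$. By (6.1) and the submean inequality for $|g_j|^2$, we have $v\le2$ on $B(p,r)$ for large $m$. The nonnegative function $2-v$ has mean at most $2$ over $B(p,r)$, hence mean at most $4$ over $S$. So $v$ has mean at least $-2$ over $S$.

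On $S$ we have $a(p)-b\ge4$. Jensen's inequality gives
$$\|G_j\|_m^2\ge\int_Se^{m(v+a(p)-b)}\ge\operatorname{vol}(S)\,e^{2m}.\tag{6.3}$$

The functions $G_j$ are mutually orthogonal. By (6.2) and (6.3), $\|F_j-G_j\|_m/\|G_j\|_m\to0$. Thus $F_1,\dots,F_N$ are linearly independent for large $m$. They are square integrable because $b$ is bounded. Since $N$ was arbitrary, the theorem follows. ∎
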